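\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Fcal{\mathcal{F}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\dist{\mathrm{dist}}
\newcommand\CMI{\mathrm{CMI}(M,\R^n)}

\begin{document}

\begin{center}
{\bf\Large A simpler proof of the generic properties\\[1mm] of minimal surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
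{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Given an open Riemann surface $M$ and an integer $n\ge3$, Alarc\'on and L\'opez showed that a Baire generic conformal minimal immersion $M\to\R^n$ is almost proper, is complete for a prescribed Riemannian metric on $\R^n$, and is wild in several other respects. We prove their theorem using only Runge approximation for minimal surfaces and classical results. One explicit deformation of the Weierstrass data replaces both the Calabi--Yau lemma and the properness lemma on which the original proof rests. We also find that the almost proper immersions form a $G_\delta$ set, a point they left open.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Minimal surface, Riemann surface, generic property, completeness, Ahlfors map.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
53A10, 53C42, 54E52.
}
\end{quote}

\section{Introduction and main results}

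\noindent
By Baire's theorem, countably many dense open subsets of a completely metrizable space have dense intersection. Countable intersections of open sets are called $G_\delta$ sets, a set containing a dense $G_\delta$ is called {\em residual}, and a property shared by all points of a residual set is called {\em generic}.

We fix a connected open Riemann surface $M$ and an integer $n\ge3$, and give the set $\CMI$ of conformal minimal immersions $M\to\R^n$ the compact-open topology. Alarc\'on and L\'opez \cite{AL} discovered that the following properties, among others, are generic in this space. Our purpose is to give a simpler proof of their result.

\begin{definition}
Let $u\in\CMI$.

(a) For a Riemannian metric $\ggot$ on $\R^n$, complete or not, $u$ is {\em $\ggot$-complete} if every divergent path in $M$ has infinite length in the metric $u^*\ggot$.

(b) $u$ is {\em almost proper} if, for each compact set $Q\subset\R^n$, all components of $u^{-1}(Q)$ are compact.

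(c) A {\em conformal minimal disc} is a conformal minimal immersion $v$ into $\R^n$ of a neighborhood of the closed unit disc $\overline\D\subset\CC$. We say that $u$ {\em rebuilds} $v$ if $v$ is a uniform limit on $\overline\D$ of maps $u\circ\varphi$, with $\varphi$ a biholomorphism from $\overline\D$ onto a smoothly bounded closed disc in $M$.

(d) $u$ {\em self-intersects nicely} if the map $\sigma_u(p,q)=u(p)-u(q)$ has surjective differential at each of its zeros $(p,q)\in M\times M$ with $p\ne q$.
\end{definition}

We write $\kappa_u$ for the Gauss curvature of $u$ and $dA_u$ for its area element.

\begin{theorem}\label{th:main}
The space $\CMI$ is separable and completely metrizable.

Let $\ggot$ be a Riemannian metric on $\R^n$, $v$ a conformal minimal disc, $Z\subset\R^n$ a nonempty closed set, and $\rho\colon\R^n\to[0,+\infty)$ a nonconstant continuous function. Let $S$ be a compact set with empty relative interior in a properly immersed submanifold $A\subset\R^n$ of codimension at least $2$. Then each of the following conditions on $u$ defines a dense $G_\delta$ subset of $\CMI$.
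\begin{enumerate}[(i)]
\item $u$ is $\ggot$-complete.
\item $u$ rebuilds $v$.
\item $\dist(u(M),Z)=0$.
\item $\sup_M|\kappa_u|(\rho\circ u)=+\infty$.
\item $\int_M|\kappa_u|(\rho\circ u)\,dA_u=+\infty$.
\item $\int_M(\rho\circ u)\,dA_u=+\infty$.
\item $u(M)\cap S=\varnothing$.
\item $u$ self-intersects nicely.
\item $u$ is almost proper.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{AL} with one improvement: there, the set in {\em (ix)} is shown to be residual, and whether it is a $G_\delta$ is left open. Taking countable intersections gives the following; compare \cite[Corollary 1.3]{AL} and Remark \ref{re:meagre}.

\begin{corollary}\label{co:main}
Each of the following conditions on $u$ defines a dense $G_\delta$ subset of $\CMI$.
\begin{enumerate}[(i)]
\item $u$ is complete for each of countably many given metrics on $\R^n$.
\item $u$ rebuilds all conformal minimal discs.
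\item $u(M)$ is dense in $\R^n$.
\item $u$ has unbounded curvature (respectively, infinite total curvature, or infinite area) on $u^{-1}(\Omega)$ for all nonempty open sets $\Omega\subset\R^n$.
\end{enumerate}
If $S_j$, $j\in\N$, are meagre subsets of properly immersed submanifolds of codimension at least $2$, then the immersions avoiding $\bigcup_jS_j$ form a residual set, which is a $G_\delta$ when every $S_j$ is $\sigma$-compact.
\end{corollary}

Besides the Runge theorem for minimal surfaces (Theorem \ref{th:Runge} below), the proof in \cite{AL} draws on four substantial results. Statement {\em (i)} of the theorem comes from the Calabi--Yau lemma \cite[Lemma 4.1]{ADFL}. That lemma combines the Riemann--Hilbert method, the gluing of holomorphic sprays, and the exposing of boundary points \cite{FW}; see \cite{AF26} for a recent use of this approach. Statements {\em (v)} and {\em (vi)} use Nadirashvili's complete bounded disc \cite{N}. Statements {\em (vii)} and {\em (viii)} are extracted from the proof of the general position theorem \cite[Theorem 3.4.1]{Book}. Finally, {\em (ix)} comes from the properness lemma \cite[Lemma 3.11.1]{Book}, which requires Mergelyan approximation with fixed components.

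We keep the Runge theorem and use none of the other four results. The main step is to multiply $\partial u$ by a unipotent complex orthogonal matrix built from $\sqrt N z^N$, where $z$ is a holomorphic function of modulus one on the boundary of a compact domain. The outcome is the three-term formula \eqref{eq:Psi}, from which both the new boundary values and the new metric can be read. One application gives {\em (ix)}, and finitely many give {\em (i)}. The periods are restored by solving a linear system, and the same linear algebra gives {\em (viii)}. Pieces of a catenoid suffice for {\em (iii)--(vi)}, and translations suffice for {\em (vii)}.

Several ideas are borrowed. The Baire scheme and the proof of {\em (ii)} are those of \cite{AL}. Pushing orthogonally to the position vector and appealing to Pythagoras is Nadirashvili's idea \cite{N}; he deforms the Weierstrass data by complex orthogonal maps of L\'opez--Ros type \cite{LR}. Inserting $\sqrt N z^N$ in a quadratic expression, so that the linear term disappears upon integration, is the device behind the Riemann--Hilbert lemmas for null discs in \cite[Lemma 3.1]{AF15} and \cite[Section 3]{ADFL}, which are the closest precedents of our deformation. Scalar multipliers are used to control periods in \cite{AFL19}, and Sard's theorem is applied to the difference map in \cite{AFL16}. What we add is to deform the whole domain at once, in every dimension and with a varying direction, and to obtain the gain in length directly from the formula. This is why no gluing, no attached arcs, and no exposed points are needed.

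\section{Proof of Theorem \ref{th:main}}

\noindent
A compact set in $M$ is {\em Runge} if no component of its complement is relatively compact. By a {\em Runge domain} we mean a connected, smoothly bounded, compact domain which is Runge. We fix an exhaustion $K_1\Subset K_2\Subset\cdots$ of $M$ by Runge domains and a point $p_0\in\mathring K_1$. The boundary of a set $K$ is denoted by $bK$, the maximum norm on $K$ by $\|\cdot\|_K$, and the space of holomorphic functions on $M$ by $\Ocal(M)$.

For $x,y\in\CC^n$ put $x\cdot y=\sum x_jy_j$, and call $x$ {\em null} if $x\cdot x=0$. The real and imaginary parts of a null vector are orthogonal and of equal length, so
\begin{equation}\label{eq:null}
|\Re(\lambda x)|=|\lambda|\,|\Re x|\quad\text{for $x$ null and $\lambda\in\CC$.}
\end{equation}
A map $u$ is a conformal minimal immersion exactly when the $\CC^n$-valued form $\Phi=2\partial u$ is holomorphic, null, and nowhere zero; in that case $du=\Re\Phi$.

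Locally uniform convergence of harmonic maps implies that of all their derivatives, and we use this without further mention. Let $\dist_u$ and $\dist_u^\ggot$ be the distances that $u$ induces on $M$ from the Euclidean metric and from $\ggot$. If $K$ is a Runge domain with $p_0\in\mathring K$, then $\dist_u(p_0,bK)$ and $\dist^\ggot_u(p_0,bK)$ are computed with paths in $K$, and hence depend continuously on $u$ in the $\mathcal C^1(K)$ topology.

\begin{claim}
$\CMI$ is separable and completely metrizable.
\end{claim}

\begin{proof}
The space of continuous maps $M\to\R^n$ has both properties, and they pass to $G_\delta$ subsets. The harmonic maps with $\partial u$ null form a closed subset. In it, $\CMI$ is defined by the open conditions that $\partial u$ have no zero on $K_j$, $j\in\N$.
\end{proof}

Here is the only approximation result for minimal surfaces that we quote; see \cite[Theorem 5.3]{AFL16} or \cite[Theorem 3.6.1]{Book}.

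\begin{theorem}\label{th:Runge}
A conformal minimal immersion into $\R^n$ of a neighborhood of a Runge compact set $K\subset M$ is a uniform limit on $K$ of elements of $\CMI$.
\end{theorem}

If $K$ is a Runge domain, enlarging it slightly gives convergence in $\mathcal C^1(K)$. Moreover, if $\varphi\colon\overline\D\to M\setminus K$ parametrizes a closed disc in a chart, then $K\cup\varphi(\overline\D)$ is Runge. So, for any $u\in\CMI$ and any conformal minimal disc $v$, there are $f_j\in\CMI$ with
\begin{equation}\label{eq:plant}
\|f_j-u\|_K\to0\quad\text{and}\quad\|f_j\circ\varphi-v\|_{\overline\D}\to0 .
\end{equation}

We also need three classical facts of function theory.
\begin{enumerate}[(A)]
\item The interior of a compact bordered Riemann surface admits a proper holomorphic map onto $\D$ (Ahlfors \cite{Ah}).
\item On a Runge compact set with empty interior, every continuous function is a uniform limit of functions in $\Ocal(M)$ (Bishop \cite{Bi}).
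\item If $K$ is a Runge domain and $o\in\mathring K$, every continuous function on $bK$ is a uniform limit of meromorphic functions on $M$ having no pole other than $o$. (Apply (B) in $M\setminus\{o\}$, and then the Runge theorem with prescribed poles of Behnke and Stein \cite{BS}.)
\end{enumerate}

Call $u$ {\em nondegenerate} if the $n$ components of $\partial u$ are linearly independent over $\CC$.

\begin{claim}\label{cl:nondeg}
The nondegenerate immersions are dense in $\CMI$.
\end{claim}

\begin{proof}
Let $G(\zeta)=(\zeta,\zeta^2,\dots,\zeta^{n-2})$. The conformal minimal disc
\[
v=\Re\int\big(1-G\cdot G,\ i(1+G\cdot G),\ 2G\big)\,d\zeta
\]
is nondegenerate, since $1,\zeta,\dots,\zeta^{n-2},G\cdot G$ have distinct degrees. Linear independence is an open condition, so the maps $f_j$ in \eqref{eq:plant} are nondegenerate for large $j$.
\end{proof}

\begin{claim}\label{cl:periods}
Let $u\in\CMI$ be nondegenerate, $\Phi=2\partial u$, $K$ a Runge domain, and $p\neq q$ points of $\mathring K$. There are an arc $\gamma_0\subset K$ from $q$ to $p$ and loops $\gamma_1,\dots,\gamma_\mu$ generating $H_1(K,\mathbb Z)$ such that the linear map
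\[
\Ocal(M)\to(\CC^n)^{\mu+1},\qquad h\mapsto\Big(\int_{\gamma_j}h\Phi\Big)_{j=0,\dots,\mu},
\]
is surjective.
\end{claim}

\begin{proof}
View $K$ as a disc containing $p$ and $q$ with $\mu$ bands attached. Take a simple loop based at $q$ through each band and an arc from $q$ to $p$, all in $\mathring K$ and meeting only at $q$. If $\Gamma$ is their union, each component of $K\setminus\Gamma$ reaches $bK$, so $\Gamma$ is Runge. Suppose that $c_0,\dots,c_\mu\in\CC^n$ satisfy $\sum_j\int_{\gamma_j}h\,(c_j\cdot\Phi)=0$ for all $h\in\Ocal(M)$. By (B) the same holds for all continuous $h$ on $\Gamma$. Hence $c_j\cdot\Phi$ vanishes along $\gamma_j$, and therefore on $M$. Nondegeneracy gives $c_j=0$ for all $j$.
\end{proof}

Theorem \ref{th:Runge} cannot prescribe an immersion both on a domain and along the boundary of a larger one, since their union is not Runge. The next claim provides the control that {\em (i)} and {\em (ix)} require.

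\begin{claim}\label{cl:push}
Let $K$ be a Runge domain with $p_0\in\mathring K$, and let $u\in\CMI$ satisfy $\|u\|_K<R$ and $\dist_u(p_0,bK)>\ell$. For any $\delta,\epsilon>0$ there are a Runge domain $L$ with $K\subset\mathring L$ and an immersion $f\in\CMI$ such that
\begin{enumerate}[\rm (a)]
\item $\|f-u\|_K<\epsilon$,
\item $\delta/2<|f|<\sqrt{R^2+\delta^2}$ on $bL$, and
\item $\dist_f(p_0,bL)>\ell+\delta/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Add a thin collar to $K$ to get a Runge domain $K'$ with $\|u\|_{K'}<R$. The hypotheses are open in $u$. So we may assume, by Claim \ref{cl:nondeg}, that $u=(u_1,\dots,u_n)$ is nondegenerate and, after a small translation, that the plane curves $(u_1,u_2)(bK')$ miss the origin. Put $\Phi=2\partial u$. Since $|x+y|^2=|x|^2+|y|^2+2x\cdot y$ in $\R^n$, we can fix $\eta\in(0,\delta/4)$ such that
\begin{equation}\label{eq:pyth}
|x|\le\|u\|_{K'},\ \ \big||y|-\delta\big|<\eta,\ \ |x\cdot y|<\eta|y|
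\ \Longrightarrow\ \frac\delta2<|x+y|<\sqrt{R^2+\delta^2}.
\end{equation}
By (A) there is a proper holomorphic map $\phi\colon\mathring K'\to\D$. Let $o$ be one of its finitely many zeros.

\smallskip
\noindent{\em Step 1: The domain and the direction of the push.}
For $\zeta\in\CC$, the vector
\[
\nu(\zeta)=\big(1-\zeta^2,\ i(1+\zeta^2),\ 2\zeta,\ 0,\dots,0\big)
\]
is null and nonzero, and $\nu(\zeta)\cdot x=0$ if $(x_1,x_2,x_3)$ is a multiple of $(2\Re\zeta,2\Im\zeta,|\zeta|^2-1)$. Thus $\nu(g_0)\cdot u=0$ on $bK'$, where $g_0\colon bK'\to\CC$ is the stereographic projection of the unit vector in the direction of $(u_1,u_2,u_3)$. Approximating $g_0$ by (C), we find a meromorphic function $g$, with no pole other than $o$, such that
\begin{equation}\label{eq:orth}
|\nu(g)\cdot u|<\eta\,|\Re\nu(g)|
\end{equation}
on a neighborhood of $bK'$. The form $\nu(g+c)\cdot\Phi$ is a quadratic polynomial in $c\in\CC$ with leading coefficient $-\Phi_1+i\Phi_2\not\equiv0$. Adding a small constant to $g$, we may therefore assume that $\nu(g)\cdot\Phi\not\equiv0$.

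Choose $r<1$ close to $1$ with the following properties: $K$ and all zeros of $\phi$ lie in one component of $\{|\phi|<r\}$, inequality \eqref{eq:orth} holds on $\{|\phi|=r\}$, and neither $d\phi$ nor $\nu(g)\cdot\Phi$ has a zero there. (The last condition excludes only countably many $r$.) Set
\[
z=\phi/r,\qquad L=\{p\in\mathring K'\colon |z(p)|\le1\}.
\]
Then $L$ is compact and smoothly bounded. It is connected, since each of its components contains a zero of $\phi$. It is Runge, by the maximum principle and because $K'$ is Runge.

The map $w_0=z\,\dfrac{\nu(g)\cdot\Phi}{dz}\,\nu(g)$ is holomorphic, null, and nonzero near $bL$. Use (C) to approximate $(\delta/|\Re w_0|)^{1/2}$ on $bL$ by a meromorphic function $a$ with no pole other than $o$, and put
\[
\xi=a\,\nu(g),\qquad w=a^2w_0=z\,\frac{\xi\cdot\Phi}{dz}\,\xi .
\]
If the approximation is close enough, \eqref{eq:null} and \eqref{eq:orth} give
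\begin{equation}\label{eq:w}
\big||\Re w|-\delta\big|<\eta\quad\text{and}\quad|w\cdot u|<\eta\,|\Re w|\qquad\text{on }bL .
\end{equation}

\smallskip
\noindent{\em Step 2: The deformation.}
For $x\in\CC^n$ let $Bx=\xi\times x$ be the cross product of the first three coordinates, followed by $n-3$ zeros. The matrix $B$ is skew-symmetric. As $\xi$ is null and takes values in $\CC^3\times\{0\}$, we have $B^2x=(\xi\cdot x)\xi$ and $B^3=0$. For $N\in\N$ define $\Psi_N=\exp(2\sqrt N z^NB)\Phi$, that is,
\begin{equation}\label{eq:Psi}
\Psi_N=\Phi+2\sqrt N\,z^N\,\xi\times\Phi+w\,d(z^{2N}).
\end{equation}
The only possible pole of $\xi$ is a zero of $z$. Hence $\sqrt N z^NB$ is holomorphic on $\mathring K'$ for large $N$, and it tends to $0$ locally uniformly on $\mathring L$. The exponential of a skew-symmetric matrix is complex orthogonal. So $\Psi_N$ is holomorphic, null, and nowhere zero on $\mathring K'$, and $\Psi_N\to\Phi$ locally uniformly on $\mathring L$.

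Let $P(\Psi)\in(\CC^n)^\mu$ denote the periods of a form $\Psi$ along the loops $\gamma_1,\dots,\gamma_\mu\subset K$ of Claim \ref{cl:periods}; these also generate the homology of $\mathring K'$. By that claim, $h\mapsto P(h\Phi)$ maps some finite dimensional subspace $H\subset\Ocal(M)$ isomorphically onto $(\CC^n)^\mu$. Since $\Psi_N\to\Phi$ on $K$, the linear system
\[
P(h\Psi_N)=P(\Phi-\Psi_N)
\]
has a unique solution $h_N\in H$ for large $N$, and $h_N\to0$ in $H$, hence uniformly on $K'$. The form $(1+h_N)\Psi_N$ has the same periods as $\Phi$. Therefore, for large $N$,
\[
f_N(p)=u(p_0)+\Re\int_{p_0}^p(1+h_N)\Psi_N
\]
is a conformal minimal immersion of $\mathring K'$, and $f_N\to u$ locally uniformly on $\mathring L$. In particular, $f_N$ satisfies (a) and $\dist_{f_N}(p_0,bK)>\ell$ for large $N$.

\smallskip
\noindent{\em Step 3: The boundary values.}
Fix $s\in(0,1)$ such that the collar $C=\{s\le|z|\le1\}$ misses $K$ and the zeros of $dz$, and $|\Re w|>3\delta/4$ on $C$. Each $p\in bL$ is the endpoint of an arc $\alpha\subset C$ which $z$ maps bijectively onto the radial segment from $sz(p)$ to $z(p)$. The maps $\Phi/dz$, $\xi$, $w$, and $dw/dz$ are bounded on $C$, and $\int_\alpha|z|^k|dz|\le1/(k+1)$ for $k\ge0$. Hence, uniformly in $p$, we have $\int_\alpha|\Psi_N|=O(1)$,
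\[
\int_\alpha\sqrt N z^N\xi\times\Phi=O(N^{-1/2}),\quad\text{and}\quad
\int_\alpha w\,d(z^{2N})=z(p)^{2N}w(p)+O(N^{-1}),
\]
the last by integration by parts. Since $h_N\to0$ on $C$ and $f_N\to u$ on $\{|z|=s\}$, integrating $(1+h_N)\Psi_N$ along $\alpha$ yields
\[
f_N=u+\Re(z^{2N}w)+o(1)\quad\text{uniformly on }bL.
\]
By \eqref{eq:null}, \eqref{eq:pyth}, and \eqref{eq:w}, the compact set $\{u(p)+\Re(\lambda w(p))\colon p\in bL,\ |\lambda|=1\}$ lies in the open shell $\{\delta/2<|x|<\sqrt{R^2+\delta^2}\}$. So $f_N$ satisfies (b) for large $N$.

\smallskip
\noindent{\em Step 4: The metric.}
For large $N$, the set $C_N=\{1/3\le|z|^{2N}\le1\}$ lies in $C$. On it $|d(z^{2N})|\ge\frac{2N}3|dz|$, so the last term of \eqref{eq:Psi} dominates:
\[
(1+h_N)\Psi_N=(w+o(1))\,d(z^{2N})\quad\text{uniformly on }C_N .
\]
By \eqref{eq:null}, for large $N$ we get $|df_N(X)|\ge\frac{3\delta}4|d(z^{2N})(X)|$ for all tangent vectors $X$ at points of $C_N$. A path in $L$ from $p_0$ to $bL$ begins with an arc in $K$ from $p_0$ to $bK$. It ends with an arc in $C_N$ along which $|z^{2N}|$ goes from $1/3$ to $1$. Thus
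\[
\dist_{f_N}(p_0,bL)\ge\dist_{f_N}(p_0,bK)+\frac{3\delta}4\cdot\frac23>\ell+\frac\delta2,
\]
which is (c).

Fix a large $N$. Conditions (a)--(c) are open in $\mathcal C^1(L)$, so Theorem \ref{th:Runge}, applied to $f_N$ near $L$, provides $f$.
\end{proof}

We now take the nine statements in turn.

\begin{proof}[Proof of (i)]
For $k\in\N$, let $U_k$ be the open set of those $u$ with $\dist^\ggot_u(p_0,bL)>k$ for some Runge domain $L$ containing $p_0$ in its interior. A divergent path from $p_0$ meets every such $bL$, and closed balls of a complete Riemannian metric are compact. Hence $\bigcap_kU_k$ is the set of $\ggot$-complete immersions, and by Baire's theorem it is enough to show that $U_k$ is dense.

Take $u\in\CMI$, $j\in\N$, $\epsilon>0$, and $R>\|u\|_{K_j}$. Choose $c>0$ such that $\ggot$-lengths are at least $c$ times Euclidean lengths in the ball $\{|x|^2\le R^2+1\}$, and then $m\in\N$ with $c\sqrt m/2>k$. Starting from $u$, $K_j$, and $\ell=0$, apply Claim \ref{cl:push} $m$ times in succession, with $\delta=1/\sqrt m$ and with $\epsilon/m$ in place of $\epsilon$. By the maximum principle the upper bound in (b) holds on all of $L$, so each application adds $1/m$ to $R^2$ and $1/(2\sqrt m)$ to $\ell$. We end with $f\in\CMI$ and a Runge domain $L\supset K_j$ such that
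\[
\|f-u\|_{K_j}<\epsilon,\qquad\|f\|_L^2<R^2+1,\qquad\dist_f(p_0,bL)>\sqrt m/2 .
\]
Then $\dist_f^\ggot(p_0,bL)>k$, so $f\in U_k$.
\end{proof}

\begin{proof}[Proof of (ii)]
For $k\in\N$, consider the immersions $u$ such that $\|u\circ\varphi-v\|_{\overline\D}<1/k$ for some biholomorphism $\varphi$ onto a smoothly bounded closed disc in $M$. They form an open set, which is dense by \eqref{eq:plant}. The intersection of these sets consists of the immersions rebuilding $v$.
\end{proof}

\begin{proof}[Proof of (iii)--(vi)]
Let $\Fcal(u)\in[0,+\infty]$ be $1/\dist(u(M),Z)$ in case {\em (iii)}, and the left-hand side of the condition in the other cases. Define $\Fcal$ in the same way for immersions of $\D$. It is the supremum of the corresponding quantities over compact subdomains, so it is lower semicontinuous and $\{\Fcal=+\infty\}$ is a $G_\delta$ set. Also $\Fcal(u)\ge\Fcal(u\circ\varphi)$ for injective holomorphic $\varphi\colon\D\to M$. By semicontinuity, $\Fcal(u)\ge\Fcal(v|_\D)$ for every disc $v$ that $u$ rebuilds. In view of {\em (ii)} and Baire's theorem, it remains to find a countable family of discs on which $\Fcal$ is unbounded.

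The map $\chi(x+iy)=(\cosh y\cos x,\cosh y\sin x,y,0,\dots,0)$ wraps the strip $\{|y|<1\}$ infinitely many times around a bounded piece of a catenoid. It thus has negative curvature, infinite area, and infinite total curvature. Let $\psi$ map $\D$ biholomorphically onto the strip, and consider the discs
\[
v_{t,r}(\zeta)=x_0+t\,\chi(\psi(r\zeta)),\qquad t,r\in\Q\cap(0,1),
\]
where $x_0\in Z$ in case {\em (iii)} and $\rho(x_0)>0$ otherwise. For {\em (iii)} and {\em (iv)}, let $t\to0$. For {\em (v)} and {\em (vi)}, fix $t$ so small that $\rho\circ v_{t,r}>\rho(x_0)/2$ for all $r$, and let $r\to1$. In each case $\Fcal(v_{t,r}|_\D)\to+\infty$.
\end{proof}

\begin{proof}[Proof of (vii)]
The conditions $u(K_j)\cap S=\varnothing$ are open, so the set is a $G_\delta$. To prove density we show that any $u$ has arbitrarily small translates avoiding $S$.

Let $\iota\colon Y\to\R^n$ be the proper immersion with image $A$. The compact set $T=\iota^{-1}(S)$ has empty interior in $Y$.\footnote{This is also true if the interior of $S$ is taken in the topology that $A$ inherits from $\R^n$. Suppose that $W\subset T$ is open and nonempty, and pick $x\in\iota(W)$ with the least number of preimages in $Y$. By properness, $A$ is near $x$ a finite union of embedded sheets, one for each preimage. By minimality, the points near $x$ of a sheet coming from $W$ lie on all the sheets. Having equal dimension, the sheets coincide near $x$, so $x$ is interior to $S$ in $A$.}
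The translate $u+x$ meets $S$ exactly when $x\in F(M\times T)$, where
\[
F\colon M\times Y\to\R^n,\qquad F(p,y)=\iota(y)-u(p).
\]
By Sard's theorem the critical values of $F$ form a $\sigma$-compact set of measure zero, hence a meagre set. Since $\dim(M\times Y)\le n$, the regular points, if any, are covered by countably many open sets on which $F$ is a diffeomorphism onto an open set of $\R^n$. The part of $M\times T$ in each of these has nowhere dense image. So $F(M\times T)$ is meagre, and its complement contains arbitrarily small vectors.
\end{proof}

\begin{proof}[Proof of (viii)]
The complement of the diagonal in $M\times M$ is a countable union of compact sets $Q$. For each of them, the condition that $d\sigma_u$ be surjective at all zeros of $\sigma_u$ in $Q$ is open. By Baire's theorem and Claim \ref{cl:nondeg}, it suffices to approximate a nondegenerate $u$ on $K_j$ by immersions satisfying this condition, for any $j$ with $Q\subset K_j\times K_j$.

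Let $\Phi=2\partial u$, and let $E$ be the vector space of all $h\in\Ocal(M)$ such that $h\Phi$ is exact on $\mathring K_{j+1}$. For $h\in E$ set
\[
u_h(p)=u(p)+\Re\int_{p_0}^ph\Phi,\qquad p\in\mathring K_{j+1}.
\]
By Claim \ref{cl:periods}, for each $(p,q)\in Q$ the real affine map $h\mapsto u_h(p)-u_h(q)$ takes $E$ onto $\R^n$. By compactness, a single finite dimensional subspace $E_0\subset E$ has this property for all $(p,q)$ in an open neighborhood $W$ of $Q$. Thus $(h,p,q)\mapsto\sigma_{u_h}(p,q)$ is a submersion $E_0\times W\to\R^n$. Sard's theorem, applied to the projection of its zero set to $E_0$, gives arbitrarily small $h\in E_0$ for which $0$ is a regular value of $\sigma_{u_h}|_W$. Since $2\partial u_h=(1+h)\Phi$, the map $u_h$ is a conformal minimal immersion when $h$ is small. Approximating it in $\mathcal C^1(K_j)$ by Theorem \ref{th:Runge} finishes the proof.
\end{proof}

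\begin{proof}[Proof of (ix)]
For $k\in\N$, let $V_k$ be the set of those $u$ such that $|u|>k$ on the boundary of some compact set $L\supset K_k$. It is open, and it is dense by Claim \ref{cl:push} with $\delta=2k$ and $K=K_j$, $j\ge k$. We check that $\bigcap_kV_k$ is exactly the set of almost proper immersions.

Let $u\in\bigcap_kV_k$, and let $\Sigma$ be a component of the preimage of a compact set. For large $k$, the set $\Sigma$ meets $K_k$ and $|u|\le k$ on $\Sigma$. So $\Sigma$ meets the corresponding set $L$ but not its boundary. Being connected and closed, $\Sigma$ is a compact subset of $L$.

Conversely, let $u$ be almost proper, $k\in\N$, and $t>\max\{k,\|u\|_{K_k}\}$. The component $L$ of $\{|u|\le t\}$ containing $K_k$ is compact. A point of $L$ where $|u|<t$ has a connected neighborhood on which $|u|<t$, so it is interior to $L$. Hence $|u|=t$ on $bL$, and $u\in V_k$.
\end{proof}

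\section{Proof of the corollary, and further remarks}

\begin{proof}[Proof of Corollary \ref{co:main}]
Each of the sets in {\em (i)--(iv)} is a countable intersection of sets from Theorem \ref{th:main}. This is clear for {\em (i)}. For {\em (ii)}, let $v$ run through a countable family of conformal minimal discs which is dense among them in the maximum norm on $\overline\D$; such a family exists because $\mathcal C(\overline\D,\R^n)$ is a separable metric space. For {\em (iii)}, take $Z=\{x\}$ with $x\in\Q^n$. For {\em (iv)}, take $\rho=\dist(\cdot,\R^n\setminus\Omega)$, with $\Omega$ running through a countable basis of open balls. Each such $\rho$ is bounded, vanishes outside $\Omega$, and has a positive lower bound on a smaller ball, so the weighted conditions together are equivalent to the stated one.

Finally, a meagre subset of a properly immersed submanifold lies in a countable union of compact sets with empty relative interior, and it equals such a union if it is $\sigma$-compact. The last assertion thus follows from Theorem \ref{th:main}{\em (vii)}.
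\end{proof}

\begin{remark}\label{re:meagre}
In \cite[Corollary 1.3(vii)]{AL} the last set is said to be a $G_\delta$ for arbitrary meagre sets $S_j$. Some restriction is needed for this, although genericity is unaffected. Let $T$ be a non-Borel subset of the Cantor set, and let $S=\{0\}\times T$, a meagre subset of the vertical axis in $\CC\times\R=\R^3$. The planes $u_t(\zeta)=(\zeta,t)$ depend continuously on $t\in\R$, and $u_t$ avoids $S$ exactly when $t\notin T$. So the immersions $\CC\to\R^3$ avoiding $S$ do not form a Borel set.
\end{remark}

\begin{remark}
We have not reproved \cite[Lemma 4.1]{ADFL}, which keeps the bordered surface fixed and approximates uniformly up to its boundary. Claim \ref{cl:push} lets the domain grow and only keeps the image bounded. This is enough for Theorem \ref{th:main}, because the open sets $U_k$ and $V_k$ allow the domain $L$ to depend on the immersion.
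\end{remark}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors.
Open Riemann surfaces and extremal problems on compact subregions.
{\em Comment. Math. Helv.} 24 (1950), 100--134.

\bibitem{ADFL} A.~Alarc\'on, B.~Drinovec Drnov\v sek, F.~Forstneri\v c, and F.~J. L\'opez.
Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves.
{\em Proc. Lond. Math. Soc. (3)} 111 (2015), 851--886.

\bibitem{AF15} A.~Alarc\'on and F.~Forstneri\v c.
The Calabi--Yau problem, null curves, and Bryant surfaces.
{\em Math. Ann.} 363 (2015), 913--951.

\bibitem{AF26} A.~Alarc\'on and F.~Forstneri\v c.
The Calabi--Yau and Sullivan conjectures for minimal surfaces with symmetries.
arXiv:2610.31847 (2026).

\bibitem{AFL16} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
Embedded minimal surfaces in $\R^n$.
{\em Math. Z.} 283 (2016), 1--24.

\bibitem{AFL19} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
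Every meromorphic function is the Gauss map of a conformal minimal surface.
{\em J. Geom. Anal.} 29 (2019), 3011--3038.

\bibitem{Book} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
{\em Minimal surfaces from a complex analytic viewpoint}.
Springer Monographs in Mathematics. Springer, Cham, 2021.

\bibitem{AL} A.~Alarc\'on and F.~J. L\'opez.
Generic properties of minimal surfaces.
arXiv:2412.11563 (2024).

\bibitem{BS} H.~Behnke and K.~Stein.
Entwicklung analytischer Funktionen auf Riemannschen Fl\"achen.
{\em Math. Ann.} 120 (1949), 430--461.

\bibitem{Bi} E.~Bishop.
Subalgebras of functions on a Riemann surface.
{\em Pacific J. Math.} 8 (1958), 29--50.

\bibitem{FW} F.~Forstneri\v c and E.~F. Wold.
Bordered Riemann surfaces in $\CC^2$.
{\em J. Math. Pures Appl. (9)} 91 (2009), 100--114.

\bibitem{LR} F.~J. L\'opez and A.~Ros.
On embedded complete minimal surfaces of genus zero.
{\em J. Differential Geom.} 33 (1991), 293--300.

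\bibitem{N} N.~Nadirashvili.
Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces.
{\em Invent. Math.} 126 (1996), 457--465.

\end{thebibliography}

\end{document}
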